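\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\cH{{\mathcal H}}
\def\cG{{\mathcal G}}
\def\cP{{\mathcal P}}
\def\bi{{\mathbf i}}
\def\eps{\varepsilon}

\begin{document}

\title{Local times of nonlinear stochastic wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a system of $d$ stochastic wave equations on $\R^N$ with Lipschitz
coefficients and a nondegenerate multiplicative Gaussian noise, white in time and of
Riesz type in space. Let $\alpha$ be the regularity index of the solution. In every
spatial dimension, we prove that local times exist if and only if $\alpha d<1+N$.
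For $N\le3$, they are jointly continuous in this whole range, and for smooth
coefficients they have the differentiability known for the linear equation. We deduce
uniform dimension results for images and inverse images. The proofs use neither
Malliavin calculus nor density estimates.
\end{abstract}

\maketitle

\section{Introduction}

Local times are a basic tool for describing the level sets, the range and the
irregularity of a random field. For Gaussian fields, their theory rests on the local
nondeterminism (LND) of Berman \cite{B73} and Pitt \cite{P78}; see \cite{GH80}.
Much less is known for nonlinear stochastic partial differential equations, whose
finite-dimensional distributions are not explicit.

This paper concerns the $\R^d$-valued solution of the system
\begin{equation}\label{SWE}
\begin{cases}
\dfrac{\partial^2}{\partial t^2}u(t,x)=\Delta u(t,x)+b(u(t,x))+\sigma(u(t,x))\dot W(t,x),
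& t\ge0,\ x\in\R^N,\\[4pt]
u(0,x)=\dfrac{\partial}{\partial t}u(0,x)=0,
\end{cases}
\end{equation}
where $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times d}$ are globally Lipschitz.
The components of $\dot W$ are independent Gaussian noises, white in time, with an even
spatial spectral density $h$ such that
\begin{equation}\label{h}
C_1|\xi|^{-\beta}\le h(\xi)\le C_2|\xi|^{-\beta},\qquad \beta\ge0,\quad N-2<\beta<N.
\end{equation}
This covers all Riesz kernels for which a random field solution exists, as well as
space-time white noise when $N=1$. We set
\[
\alpha=\frac{2-N+\beta}{2}\in(0,1),\qquad O=\{v\in\R^d:\det\sigma(v)\neq0\}.
\]
The solution was constructed by Dalang \cite{D99} for $N\le3$, and by Conus and Dalang
\cite{CD08} in all dimensions.

For the linear equation, Lee and Xiao \cite{LX19} found a form of strong LND involving
an integral over the sphere. Lee \cite{L21} extended it to noises that are fractional in
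time. He proved that jointly continuous local times exist when $\alpha d<1+N$, and that
they have every order of smoothness below $\frac12(\frac{1+N}{\alpha}-d)$ in the space
variable. These proofs depend on the solution being Gaussian.

In the nonlinear case, the main tool has been Malliavin calculus, for smooth and
uniformly elliptic coefficients. Boufoussi and Nachit \cite{BN21} used it to study
local times of heat systems in the time variable. Dalang and Nualart \cite{DN04}
obtained sharp hitting probabilities for hyperbolic systems with $N=1$ and white noise.
The closest work on \eqref{SWE} is that of Dalang and Sanz-Sol\'e \cite{DS15}, for
$N\le3$. Their two-point density estimates show that points are hit when
$\alpha d+2d^2<1+N$, which forces $d=1$. They attribute the gap with the Gaussian
condition to their localization in time, and pose the problem of finding a better
localization. The obstruction is already visible in the linear equation: increments over
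a distance $r$ have size $r^\alpha$, but the noise in the last $r$ units of time
contributes only $r^{\alpha+1/2}$. Related results include the existence of one-point
densities in all dimensions \cite{SS15}, local linearization for $N=1$ \cite{HOO24},
and local times of Volterra It\^o processes \cite{F24}. We know of no earlier result on
the continuity of space-time local times for \eqref{SWE} with nonconstant $\sigma$.

We show that the Gaussian threshold governs \eqref{SWE} under the Lipschitz assumption
alone. For every $N\ge1$, the occupation measure of $u$ is absolutely continuous on $O$
if $\alpha d<1+N$, and it is singular if $\alpha d\ge1+N$ (Theorems \ref{thm:E} and
\ref{thm:S}). For $N\le3$ and $\alpha d<1+N$, the local time is jointly continuous on
$O$ and satisfies a H\"older condition in the set variable of every order below the
optimal one. If, in addition,
\begin{equation}\label{smooth}
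\text{$\sigma$ and $b$ are $C^\infty$, with bounded derivatives of every positive order,}
\end{equation}
then it has every order of smoothness below $\frac12(\frac{1+N}{\alpha}-d)$
(Theorems \ref{thm:D} and \ref{thm:JC}). When $N\le3$ and $O=\R^d$, we also obtain
interior points of images, the dimension of inverse images, and an analogue of Kaufman's
uniform dimension theorem \cite{K69} (Theorem \ref{thm:dim}). We do not treat noises
that are fractional in time, the logarithmic factors in the moduli of \cite{L21}, or
continuity of the local time when $N\ge4$.

The method is to localize sharply in frequency and only mildly in time. To study the
occupation measure at scale $\eps$, we remove the part of the noise with frequencies near
$\eps^{-1/\alpha}$ in a time window of length $\eps^\delta$, where $\delta$ is small.
Given the remaining noise, $u$ is Gaussian and locally nondeterministic, up to an error
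slightly smaller than $\eps$. This error is too large to yield bounds on joint
densities. However, its effect on the occupation measure is bounded by a small multiple
of that measure itself, and the resulting inequality can be iterated.

Several ingredients have antecedents. Conditionally Gaussian approximations were used to
construct one-point densities in \cite{FP10,DR14,SS15}. Conditioning on part of the
frequencies is a device of Bringmann \cite{B21} for waves with random data. Bounding the
fluctuation of a random measure by the square root of its mass is central in Shmerkin and
Suomala \cite{SS18}. The use of unusually small oscillations in the critical dimension
follows \cite{T98,DMX21}.

Section 2 contains the basic estimates for \eqref{SWE}. Section 3 establishes the
Gaussian approximation and its LND property. Existence of local times is settled in
Section 4. Their regularity and its consequences are the subject of Section 5.

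\section{Preliminaries}

We write $z=(t,x)$ and keep all times in a fixed bounded interval. The norm of
$L^p(\P)$ is $\|\cdot\|_p$, Lebesgue measure on $\R^{1+N}$ is $\lambda$, and $B(v,r)$
is a closed ball. For compact sets, $V\Subset V'$ means that $V$ lies in the interior of
$V'$. An exponent $p$ is \emph{admissible} if $p=2$, or if $N\le3$ and $2\le p<\infty$.

Fix a smooth radial function $\chi$ that equals $1$ for $|\xi|\le1$ and $0$ for
$|\xi|\ge2$. Let $S_M$ be the Fourier multiplier $\chi(\xi/M)$ on $\R^N$, and let
$P_M=S_M-S_{M/2}$. The fundamental solution is given by
$\widehat G(r,\xi)=\sin(r|\xi|)/|\xi|$ for $r>0$, and $G(r)=0$ for $r\le0$. Put
$g_z(s)=G(t-s,x-\cdot)$.

Let $\cH$ be the Hilbert space with norm
$\|\Phi\|_\cH^2=\int|\widehat\Phi|^2h\,d\xi$. We realize the components of $W$ as
cylindrical Wiener processes over $\cH$ on the canonical space, on which the spatial
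translations $\theta_y$ act. A square-integrable field $F$ on $\R^N$ is
\emph{homogeneous} if $F(y)=F(0)\circ\theta_y$. In that case we write
$\|F\|_p=\|F(0)\|_p$. A real homogeneous field has a spectral measure $\mu_F$ of mass
$\|F\|_2^2$, and for Schwartz functions $\Phi$,
\begin{equation}\label{iso}
\E\|\Phi F\|_\cH^2=\iint|\widehat\Phi(\xi-\zeta)|^2h(\xi)\,d\xi\,\mu_F(d\zeta),
\qquad \|\Phi*F\|_2^2=\int|\widehat\Phi|^2\,d\mu_F .
\end{equation}
Vector and matrix fields are treated entrywise.

Suppose now only that $\widehat\Phi$ is smooth and
$|\widehat\Phi(\xi)|\le\min\{r,|\xi|^{-1}\}$. By the Hardy--Littlewood rearrangement
inequality, the $d\xi$-integral in \eqref{iso} is at most
$C\int\min\{r,|\xi|^{-1}\}^2|\xi|^{-\beta}d\xi=Cr^{2\alpha}$. We may therefore define
$\Phi F$ and $\Phi*F$ as the mean square limits of $(S_M\Phi)F$ and $(S_M\Phi)*F$ as
$M\to\infty$. Formula \eqref{iso} persists, and
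\begin{equation}\label{L2}
\E\|\Phi F\|_\cH^2\le Cr^{2\alpha}\|F\|_2^2,\qquad\|\Phi*F\|_2\le r\|F\|_2 .
\end{equation}

\begin{lemma}\label{lem:G}
If $p$ is admissible and $F$ is homogeneous, then
\[
\big\|\,\|G(r,x-\cdot)F\|_\cH\big\|_p\le Cr^\alpha\|F\|_p,\qquad
\|G(r)*F\|_p\le r\|F\|_p .
\]
\end{lemma}

\begin{proof}
For $p=2$ this is \eqref{L2}. For $N\le3$, $G(r)$ is a positive measure of mass $r$,
which gives the second bound. Also $|S_MG(r)|\le\Psi:=|k_M|*G(r)$, where $k_M$ is the
kernel of $S_M$, and $|\widehat\Psi|\le C|\widehat G(r)|$. Since $|\xi|^{-\beta}$ is the
Fourier transform of a positive measure, we can write the corresponding quadratic form in
physical space and apply Minkowski's inequality. This gives
\[
\big\|\,\|(S_MG)(r,x-\cdot)F\|_\cH^2\big\|_{p/2}
\le C\|F\|_p^2\int|\widehat\Psi|^2|\xi|^{-\beta}d\xi\le Cr^{2\alpha}\|F\|_p^2 .
\]
Fatou's lemma completes the proof.
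\end{proof}

For a predictable field $F$ such that each $F(s)$ is homogeneous, define
\[
I(F;W)(z)=\int_0^t g_z(s)F(s)\,dW(s),\qquad D(F)(z)=\int_0^t(G(t-s)*F(s))(x)\,ds .
\]
Burkholder's inequality and Lemma \ref{lem:G} give, for admissible $p$,
\begin{equation}\label{BDG}
\|I(F;W)(t)\|_p^2+\|D(F)(t)\|_p^2\le C\int_0^t(t-s)^{2\alpha}\|F(s)\|_p^2\,ds .
\end{equation}
Picard iteration thus produces a unique homogeneous solution of
$u=I(\sigma(u);W)+D(b(u))$ with locally bounded second moments, and all its admissible
moments are locally bounded. This is the solution of \cite{D99,CD08}. We always work
with jointly measurable versions.

Let $A\subset\R_+\times\R^N$ be a Borel set, symmetric under $\xi\mapsto-\xi$. The
\emph{part of $W$ in $A$} is defined by multiplying the spatial Fourier transform of each
integrand by $\mathbf 1_A(s,\xi)$. Parts in disjoint sets are independent, and the
preceding upper bounds and construction apply to each part.

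For $N\le3$, the next estimate is known with any exponent below $\alpha$ in the Riesz
case; see \cite{DS09,DS15}. We prove the form that we need.

\begin{proposition}\label{prop:H}
For admissible $p$, we have $\|u(z)-u(z')\|_p\le C|z-z'|^\alpha$.
\end{proposition}

\begin{proof}
Let $[F]=\|F\|_p+\sup_{y\ne0}|y|^{-\alpha}\|F(y)-F(0)\|_p$, so that
$\|(1-S_M)F\|_p\le CM^{-\alpha}[F]$. The product $(P_Mg_z(s))S_{M/8}F$ has Fourier support
in $\{|\xi|\ge M/4\}$. Hence
\[
\big\|\,\|(P_Mg_z(s))S_{M/8}F\|_\cH\big\|_p
\le CM^{-\beta/2}\|P_Mg_z(s)\|_{L^2(\R^N)}\|F\|_p\le CM^{-\alpha}\|F\|_p .
\]
Since $P_Mg_z(s)$ is an integral of translates of $g_z(s)$ against a kernel of bounded
$L^1$ norm, Lemma \ref{lem:G} bounds the corresponding norm of
$(P_Mg_z(s))(1-S_{M/8})F$ by $CM^{-\alpha}[F]$. It follows that
\[
\|P_MI(F;W)(t)\|_p^2\le CM^{-2\alpha}\int_0^t[F(s)]^2\,ds .
\]
For a homogeneous field $X$, we have
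$\|P_MX(y)-P_MX(0)\|_p\le C\min\{1,M|y|\}\|P_MX\|_p$, and similarly for $S_1X$. Summing
over dyadic $M$ gives $[I(F;W)(t)]^2\le C\int_0^t[F(s)]^2ds$. The same bound holds for
$D(F)$ by Lemma \ref{lem:G}. As $[\sigma(F)]+[b(F)]\le C(1+[F])$, Gronwall's argument
bounds the Picard iterates uniformly in this norm. Therefore $[u(t)]\le C$.

For the time variable, set $u(t)=0$ for $t<0$ and let $0<r\le1$. For all real $a$,
\[
\widehat G(a+r,\xi)+\widehat G(a-r,\xi)-2\cos(r|\xi|)\widehat G(a,\xi)
=\widehat G(r-|a|,\xi).
\]
By the equation and Lemma \ref{lem:G}, this implies
\[
\big\|S_{1/r}u(t+r)+S_{1/r}u(t-r)-2\cos(r\sqrt{-\Delta})S_{1/r}u(t)\big\|_p\le Cr^\alpha .
\]
Both $S_{1/r}$ and $\cos(r\sqrt{-\Delta})S_{1/r}$ are convolutions with a fixed Schwartz
kernel of integral one, rescaled to width $r$. By the spatial estimate, they can be
replaced by the identity at a cost $Cr^\alpha$. Thus the second time difference satisfies
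$\|\Delta_r^2u\|_p\le Cr^\alpha$. Iterating
$\Delta_r=\frac12\Delta_{2r}-\frac12\Delta_r^2$ until the step is of order one, and using
$\alpha<1$, we get $\|\Delta_ru\|_p\le Cr^\alpha$.
\end{proof}

For $N\le3$, we may therefore assume that $u$ is locally H\"older continuous of every
order below $\alpha$.

From now on, $T$ is a compact interval in $(0,\infty)\times\R^N$ with nonempty interior,
and $m$ is a deterministic finite Borel measure on $T$ with mass $|m|$. We put
\[
m^*(r)=\sup_zm(B(z,r)),\qquad \nu(A)=m\{z\in T:u(z)\in A\}.
\]
When $m$ is Lebesgue measure on a Borel set $S\subset T$, $\nu$ is the occupation measure
of $u$ on $S$. Its density on $O$, if it exists, is the local time $L(v,S)$. Let
$Q_z=(-\infty,z]\cap T$. The local time is \emph{jointly continuous on $O$} if it has a
version for which $(v,z)\mapsto L(v,Q_z)$ is continuous on $O\times T$. If $u$ is also
continuous, each $L(v,\cdot)$ then extends to a measure carried by the level set
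$\{z\in T:u(z)=v\}$; see \cite{A81,GH80}.

\section{Local linearization and local nondeterminism}

Fix $t_0\ge0$, $0<\tau\le1$ and $K\ge2/\tau$. The constants in this section do not depend
on these parameters. Let $W'$ be the part of $W$ in
$(t_0,t_0+\tau]\times\{K<|\xi|\le2K\}$, let $W''=W-W'$, and let $\cG$ be the completed
$\sigma$-field generated by $W''$. Denote by $\tilde u$ the solution of \eqref{SWE} driven
by $W''$. It is $\cG$-measurable and agrees with $u$ up to time $t_0$. Define
\[
Z=I(\mathrm{Id};W'),\qquad Y(z)=\tilde u(z)+\sigma(u(t_0,x))Z(z),\qquad
\kappa=\tau^{1/2}K^{-\alpha}.
\]
The field $Z$ is Gaussian with i.i.d.\ components. It is independent of $\cG$ and
satisfies $\|Z(z)\|_p\le C\kappa$. In particular, $Y$ is Gaussian given $\cG$.

\begin{proposition}\label{prop:lin}
For admissible $p$ and $t_0\le t\le t_0+2\tau$,
\[
\|u(z)-\tilde u(z)\|_p\le C\kappa,\qquad\|u(z)-Y(z)\|_p\le C\tau^\alpha\kappa .
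\]
\end{proposition}

\begin{proof}
Write $U=u-\tilde u$ and $\sigma_0=\sigma(u(t_0,x))$. Then
$U(z)=\sigma_0Z(z)+R_1+R_2$, where
\[
R_1=\int_{t_0}^tg_z(s)\big(\sigma(u(s))-\sigma_0\big)\,dW'(s),\qquad
R_2=I(\sigma(u)-\sigma(\tilde u);W'')(z)+D(b(u)-b(\tilde u))(z).
\]
To estimate $R_1$, fix $s\in[t_0,t]$, put $F=\sigma(u(s))$ and $g=g_z(s)$, and split
\[
F-\sigma_0=(1-S_{K/4})F+(S_{K/4}F-\sigma_0).
\]
By Lemma \ref{lem:G} and Proposition \ref{prop:H}, the $L^p(\P;\cH)$ norm of
$g\,(1-S_{K/4})F$ is at most $C\tau^\alpha K^{-\alpha}$.

The second summand has frequencies at most $K/2$. On the band $K<|\xi|\le2K$, the Fourier
transform of its product with $g$ is therefore unchanged if we replace $g$ by
$\bar g=(S_{4K}-S_{K/4})g$. The symbol of $(S_{4K}-S_{K/4})G(t-s)$ is supported in
$\{K/4\le|\xi|\le8K\}$ and is bounded by $C/K$. Its gradient is bounded by $C\tau/K$.
By Plancherel's theorem and Proposition \ref{prop:H},
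\[
\int|\bar g(y)|^2\Big(1+\frac{|y-x|}{\tau}\Big)^2dy\le CK^{N-2},\qquad
\|S_{K/4}F(y)-\sigma_0\|_p\le C\tau^\alpha\Big(1+\frac{|y-x|}{\tau}\Big).
\]
Since $h\le CK^{-\beta}$ on the band, the restriction of this product to the band has
$L^p(\P;\cH)$ norm at most $C\tau^\alpha K^{(N-2-\beta)/2}=C\tau^\alpha K^{-\alpha}$.
Burkholder's inequality now gives $\|R_1\|_p\le C\tau^\alpha\kappa$.

By \eqref{BDG}, $\|R_2\|_p^2\le C\tau^{2\alpha}\int_{t_0}^t\|U(s)\|_p^2ds$. Also
$\|\sigma_0Z(z)\|_p\le C\kappa$ by independence. Gronwall's lemma yields
$\|U(t)\|_p\le C\kappa$, and then $\|R_2\|_p\le C\tau^\alpha\kappa$.
\end{proof}

For smooth coefficients we need an expansion to higher order. Let $\cP_k$ be the closed
subspace of $L^2(\P)$ formed by the variables which, for almost every value of $W''$, lie
in the sum of the Wiener chaoses of $W'$ of order at most $k$. A square-integrable product
of elements of $\cP_k$ and $\cP_l$ belongs to $\cP_{k+l}$.

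\begin{proposition}\label{prop:poly}
Assume $N\le3$ and \eqref{smooth}. For each $l\ge1$, there are $k=k(l)$ and a field $U_l$
with components in $\cP_k$ such that $\|u(z)-\tilde u(z)-U_l(z)\|_p\le C\tau^{l/2}$ for all
$p\ge2$ and $t_0\le t\le t_0+2\tau$.
\end{proposition}

\begin{proof}
Let $\sigma_l(y)=\sum_{1\le|\bi|\le l}\partial^\bi\sigma(\tilde u)y^\bi/\bi!$, and define
$b_l$ in the same way. Set $U_0=0$ and
\[
U_{j+1}=I(\sigma(\tilde u);W')+I(\sigma_l(U_j);W)+D(b_l(U_j)).
\]
These fields are homogeneous, vanish before $t_0$, and have bounded moments. The field
$U=u-\tilde u$ satisfies the same relation with $\sigma(u)-\sigma(\tilde u)$ and
$b(u)-b(\tilde u)$ as the last two integrands. Moreover,
\[
|\sigma(u)-\sigma(\tilde u)-\sigma_l(U_j)|\le C|U|^{l+1}+C|U-U_j|(1+|U|+|U_j|)^{l-1},
\]
and likewise for $b$. Since $\|U\|_p\le C\tau^{1/2}$ for all $p$, induction and
\eqref{BDG} give $\|U-U_j\|_p\le C\tau^{j/2}$ for all $p$ and $j\le l$.

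Finally, suppose an integrand takes values in $\cP_k$. Its integrals against $ds$ and
$W''$ lie in $\cP_k$, and its integral against $W'$ lies in $\cP_{k+1}$. Indeed, this is
clear for step processes with finitely many coordinates in $\cH$, and it passes to $L^2$
limits. By induction, each $U_j$ has bounded degree.
\end{proof}

The next result is a version for one frequency band of the spherical LND of
\cite{LX19,L21}. Let $\omega$ be the uniform probability measure on $\mathbb S^{N-1}$.
For points $z^1,\dots,z^n$, put
\[
\Omega_j=\Big\{w\in\mathbb S^{N-1}:\min_{i\ne j}|(t^j-t^i)+(x^j-x^i)\cdot w|\ge1/K\Big\}.
\]

\begin{proposition}\label{prop:LND}
For each $n\ge2$, there is $c>0$ such that whenever $t^1,\dots,t^n\ge t_0+\tau$ and
$a_1,\dots,a_n\in\R$,
\[
\mathrm{Var}\Big(\sum_{i=1}^na_iZ_1(z^i)\Big)\ge c\,\kappa^2a_j^2\,\omega(\Omega_j),
\qquad 1\le j\le n.
\]
\end{proposition}

\begin{proof}
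Take $j=1$, and let $F_\pm(\xi)=\sum_la_le^{-ix^l\cdot\xi\pm it^l|\xi|}$. The variance is
\[
\int_{K<|\xi|\le2K}\frac{h(\xi)}{4|\xi|^2}\int_{t_0}^{t_0+\tau}
\big|e^{-is|\xi|}F_+(\xi)-e^{is|\xi|}F_-(\xi)\big|^2ds\,d\xi .
\]
Since $|\int_{t_0}^{t_0+\tau}e^{2is|\xi|}ds|\le1/K\le\tau/2$, the inner integral is at
least $\frac\tau2|F_+(\xi)|^2$. Substitute $\xi=-Krw$ and put
$y_l=K[(t^l-t^1)+(x^l-x^1)\cdot w]$. The variance is then at least
\[
c\kappa^2\int_{\mathbb S^{N-1}}\int_1^2\Big|\sum_la_le^{iry_l}\Big|^2dr\,\omega(dw).
\]
Fix $\vartheta\in C_c^\infty(1,2)$ with integral one. For $w\in\Omega_1$, the function
$f=\prod_{l\ge2}(1+(iy_l)^{-1}\partial_r)\vartheta$ has $L^2$ norm bounded in terms of $n$,
because $|y_l|\ge1$. Integration by parts gives
\[
\int f(r)e^{iry}dr=\prod_{l\ge2}\Big(1-\frac y{y_l}\Big)\int\vartheta(r)e^{iry}dr .
\]
Hence $\int_1^2f(r)\sum_la_le^{iry_l}dr=a_1$, and the Cauchy--Schwarz inequality finishes
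the proof.
\end{proof}

We call $(z^1,\dots,z^n)$ \emph{separated} if $\omega(\Omega_j)\ge1/2$ for some $j$.
Let $\mathcal C$ be the set of $n$-tuples that are not separated.

\begin{lemma}\label{lem:C}
There is $C=C(n,N)$ such that for every Borel function $F\ge0$,
\[
\int_{\mathcal C}\prod_{j=1}^nF(z^j)\,m(dz^1)\cdots m(dz^n)
\le C\Big(m^*(1/K)\int F^2dm\Big)^{n/2}.
\]
\end{lemma}

\begin{proof}
Consider a grid of cubes $Q$ of side $1/K$. Let $Q^*$ be the concentric enlargement of
$Q$ by a large factor depending on $n$ and $N$, and put $f(Q)=\int_{Q^*}F\,dm$. Then
$\|f\|_{\ell^2}^2\le Cm^*(1/K)\int F^2dm$, so it suffices to bound the integral by
$C\|f\|_{\ell^2}^n$.

Suppose $N\ge2$. The set $\{w:|t+x\cdot w|<1\}$ is empty unless $|t|<|x|+1$, and it lies
in a slab of width $2/|x|$. Its measure therefore tends to $0$ as $|(t,x)|\to\infty$.
Consequently, each point of a tuple in $\mathcal C$ is within $C/K$ of another one.
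The indices can thus be partitioned into blocks of size at least two, with the points of
each block lying in a single $Q^*$. A block of size $k$ contributes at most
$\sum_Qf(Q)^k\le\|f\|_{\ell^2}^k$. Summing over partitions gives the claim.

If $N=1$, take the grid in the coordinates $t+x$ and $t-x$, and write $f=f(a,a')$ with
$a,a'\in\mathbb Z$. In a tuple from $\mathcal C$, each point has a neighbor within $1/K$
in each of these two coordinates. This gives two partitions $\pi,\pi'$, neither of which
has singletons. Writing $\pi(j)$ for the block containing $j$, their contribution is at
most
\[
\sum\prod_{j=1}^nf(a_{\pi(j)},a'_{\pi'(j)}),
\]
with one summation variable for each block. For $k\ge2$, we have
$\sum_a\prod_{i=1}^kf_i(a)\le\prod_{i=1}^k\|f_i\|_{\ell^2}$. Applying this to the
unprimed variables and then to the primed ones bounds the sum by $\|f\|_{\ell^2}^n$.
\end{proof}

\section{Existence of local times}

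For a function $f$ on $\R^d$, write $f_\eps(v)=\eps^{-d}f(v/\eps)$. Let $\widehat\phi$ be
a smooth radial function on $\R^d$, equal to $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$.
Put $\psi=\phi-\phi_2$ and $\eps_k=2^{-k}$. Then $\widehat\psi$ is supported in
$\{1/2\le|\xi|\le2\}$, and
\begin{equation}\label{LP}
\nu*\phi_{\eps_k}=\nu*\phi_{\eps_j}+\sum_{i=j+1}^k\nu*\psi_{\eps_i},\qquad 0\le j\le k .
\end{equation}
The left side tends to $\nu$ in the sense of distributions as $k\to\infty$. We also set
\[
\rho(v)=(1+|v|)^{-d-1},\qquad\Theta(\eps)=\eps^{-d}m^*(\eps^{1/\alpha}).
\]

Fix $0<\delta<1/2$. For small $\eps>0$, define $\tau$ and $K$ by
\[
\tau=\eps^\delta,\qquad\kappa=\tau^{1/2}K^{-\alpha}=\eps\tau^{-\alpha/2}.
\]
Then $(K\tau)^\alpha\ge\eps^{2\delta-1}$, so $K\ge2/\tau$. Also
$1/K\le(\eps/\tau)^{1/\alpha}$, and a covering argument gives
\begin{equation}\label{mK}
\eps^{-d}m^*(1/K)\le C\tau^{-(1+N)/\alpha}\Theta(\eps).
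\end{equation}
Partition $T$ into at most $C/\tau$ slabs $J$, each contained in a set
$[t_0+\tau,t_0+2\tau]\times\R^N$ with $t_0\ge0$. On each slab we use the corresponding
objects of Section 3. For $z\in J$ and admissible $p$, Propositions \ref{prop:lin} and
\ref{prop:H} give
\begin{equation}\label{err}
\|u(z)-Y(z)\|_p\le C\eps\tau^{\alpha/2},\qquad\|u(z)-u(t_0,x)\|_p\le C\tau^\alpha .
\end{equation}
Thus the Gaussian part of $Y$ is larger than $\eps$, and the error is smaller than $\eps$,
each by a power of $\eps$.

\begin{lemma}\label{lem:S}
Let $V\subset O$ be compact, let $n\ge2$ be even, and let $f$ be a real Schwartz function
with $\widehat f$ supported in $\{1/2\le|\xi|\le2\}$. Let $\Xi$ be a measurable real field
on $J$ such that $\Xi(z)\in\cP_k$, $\|\Xi(z)\|_{2n}\le C_0$, and $\Xi(z)=0$ when
$u(t_0,x)\notin V$. Put
\[
\Sigma(v)=\int_J\Xi(z)f_\eps(v-Y(z))\,m(dz),\qquad
H(v)=\int_J\Xi(z)^2\rho_\eps(v-Y(z))\,m(dz).
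\]
Then for every $q>0$, with $C$ independent of $\eps$, $J$ and $m$,
\[
\E\int\Sigma(v)^ndv\le C\big(\tau^{-(1+N)/\alpha}\Theta(\eps)\big)^{n/2}\,
\E\int H(v)^{n/2}dv+C\eps^q|m|^n .
\]
\end{lemma}

\begin{proof}
Expand $\Sigma(v)^n$ as an integral over $J^n$. The contribution of $\mathcal C$ is
bounded by the first term, by Lemma \ref{lem:C}, \eqref{mK} and
$f_\eps^2\le C\eps^{-d}\rho_\eps$.

Now fix a separated tuple, with $\omega(\Omega_j)\ge1/2$. Writing
$\xi^n=-\xi^1-\dots-\xi^{n-1}$, we have
\begin{equation}\label{four}
\int\prod_{l=1}^nf_\eps(v-Y(z^l))\,dv=(2\pi)^{-(n-1)d}
\int\prod_{l=1}^n\widehat f(\eps\xi^l)\,e^{-i\sum_l\xi^l\cdot Y(z^l)}\,
d\xi^1\cdots d\xi^{n-1}.
\end{equation}
Given $\cG$, the variable $\sum_l\xi^l\cdot Y(z^l)$ is a constant plus an element $X$ of
the first chaos of $W'$. Apply Proposition \ref{prop:LND} to each component of $Z$. On the
event $\{u(t_0,x^j)\in V\}\in\cG$ and on the support of the integrand, the conditional
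variance $a$ of $X$ satisfies
\[
a\ge c\kappa^2|\sigma(u(t_0,x^j))^{\mathsf T}\xi^j|^2\ge c\kappa^2\eps^{-2}
=c\tau^{-\alpha}.
\]
The projection of $e^{-iX}$ on the chaoses of order at most $nk$ has squared norm
\[
e^{-a}\sum_{l\le nk}\frac{a^l}{l!}\le2^{nk}e^{-a/2}.
\]
The product $\prod_l\Xi(z^l)$ lies in $\cP_{nk}$, has bounded $L^2$ norm, and vanishes off
the above event. Its product with \eqref{four} therefore has expectation at most
$C\eps^{-nd}\exp(-c\eps^{-\alpha\delta})\le C\eps^q$ in absolute value. Integrating over
the separated tuples gives the second term.
\end{proof}

\begin{theorem}\label{thm:E}
Let $N\ge1$. If $m^*(r)\le Cr^s$ for all $r>0$ and some $s>\alpha d$, then a.s.\ $\nu$ is
absolutely continuous on $O$. In particular, if $\alpha d<1+N$, then $u$ has a local time
$L(v,T)$, $v\in O$.
\end{theorem}

\begin{proof}
Let $V\Subset V'\subset O$ and $\Xi(z)=\mathbf 1_{V'}(u(t_0,x))$. We claim that
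\[
\E\int_V\big|\psi_\eps(v-u(z))-\Xi(z)\psi_\eps(v-Y(z))\big|\,dv\le C\tau^{\alpha/2}.
\]
If $\Xi(z)=1$, the integral is at most $C|u(z)-Y(z)|/\eps$. If $\Xi(z)=0$, it is at most
$C$, and it is at most $C\eps$ unless $|u(z)-u(t_0,x)|$ exceeds a fixed constant. The claim
thus follows from \eqref{err} with $p=2$.

Apply Lemma \ref{lem:S} on each slab with $n=2$, noting that $\int H\le C|m|$. We obtain
\[
\E\int_V|\nu*\psi_\eps|\le C\tau^{\alpha/2}
+C\tau^{-1}\big(\tau^{-(1+N)/\alpha}\eps^{s/\alpha-d}\big)^{1/2}.
\]
For $\delta$ small enough, this is at most a positive power of $\eps$. Hence \eqref{LP}
converges a.s.\ in $L^1(V)$. It remains to exhaust $O$ by compact sets.
\end{proof}

The converse requires no assumption on the invertibility of $\sigma$.

\begin{theorem}\label{thm:S}
Let $N\ge1$. If $\alpha d\ge1+N$, then the occupation measure of $u$ on $T$ is a.s.\
singular with respect to Lebesgue measure.
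\end{theorem}

\begin{proof}
Fix $z$ in the interior of $T$ and let $Q=[0,1]^{1+N}$. For $r=1/j$, $j\ge1$, define
\[
X_r(\zeta)=r^{-\alpha}\big(u(z+r\zeta)-u(z)\big),\qquad\zeta\in Q.
\]
We will show that
\begin{equation}\label{small}
\liminf_{r\to0}\|X_r\|_{L^2(Q)}=0\quad\text{a.s.}
\end{equation}
This suffices. Indeed, if $r$ is small and $\|X_r\|_{L^2(Q)}\le a$, then
$\nu(B(u(z),2ar^\alpha))\ge\frac34r^{1+N}\ge\frac34r^{\alpha d}$. So \eqref{small} implies
that $\nu$ has infinite upper density at $u(z)$. By Fubini's theorem, a.s.\ $\nu$ is
carried by the points of infinite upper density, and these form a Lebesgue null set.

Step 1. Let $K=r^{-1/2}$. Split $W=W^\le+W^>$ into its parts in $\{|\xi|\le K\}$ and
$\{|\xi|>K\}$. Let $u^K$ be the solution driven by $W^\le$, and $\cG_K$ the $\sigma$-field
generated by $W^\le$. By dominated convergence, $\|I(\sigma(u);W^>)(t)\|_2\to0$ boundedly
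for each $t$ as $K\to\infty$. By \eqref{BDG} and Gronwall's lemma, the same is true of
$\|u(t)-u^K(t)\|_2$. Write
\[
u=I(\sigma(u^K);W^>)+I(\sigma(u^K);W^\le)+I(\sigma(u)-\sigma(u^K);W)+D(b(u)).
\]
We have $|\widehat{g_z(s)}(\xi)-\widehat{g_{z'}(s)}(\xi)|\le C\min\{|z-z'|,|\xi|^{-1}\}$.
By \eqref{iso} and \eqref{L2}, the increments of the last three terms between $z$ and
$z+r\zeta$ have $L^2(\P)$ norms $O(rK^{1-\alpha})$, $o(r^\alpha)$ and $O(r)$, uniformly in
$\zeta$. All three are $o(r^\alpha)$.

Let $\Gamma_r$ be the rescaled increment of the first term. Then
$\E\|X_r-\Gamma_r\|_{L^2(Q)}^2\to0$, and $\Gamma_r$ is centered Gaussian given $\cG_K$.
Moreover, $\Gamma_r(0)=0$ and
$\|\Gamma_r(\zeta)-\Gamma_r(\zeta')\|_2\le C|\zeta-\zeta'|^\alpha$. In terms of the
fractional Sobolev norm, this gives $\E\|\Gamma_r\|_{H^{\alpha/2}(Q)}^2\le C$.

Step 2. If \eqref{small} fails, there are $a>0$ and $j_0$ such that the event
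\[
E=\{\|X_{1/j}\|_{L^2(Q)}>a\text{ for all }j\ge j_0\}
\]
has positive probability. Choose $R$ so that the events
$A_r=\{\E[\|\Gamma_r\|^2_{H^{\alpha/2}(Q)}\mid\cG_K]\le R^2\}$ satisfy
$\P(A_r^c)\le\P(E)/2$. On $A_r$, the ball of radius $2R$ in $H^{\alpha/2}(Q)$ contains
$\Gamma_r$ with conditional probability at least $3/4$. By compactness, this ball is
covered by finitely many $L^2$-balls of radius $a/2$. By Anderson's inequality, none of
them is more likely than the one centered at $0$. Hence, for some $c>0$ independent of
$r$,
\[
\P\{\|\Gamma_r\|_{L^2(Q)}\le a/2\mid\cG_K\}\ge c\quad\text{on }A_r .
\]
The $\sigma$-fields $\cG_K$ increase to that of $W$, so there are $E_r\in\cG_K$ with
$\P(E\triangle E_r)\to0$. Then
\[
0=\P\big(E\cap\{\|X_r\|_{L^2(Q)}\le a\}\big)\ge c\,\P(E_r\cap A_r)-o(1)
\ge c\,\P(E)/2-o(1),
\]
which is a contradiction.
\end{proof}

\section{Regularity of the local times}

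In this section $N\le3$, so that \eqref{err} holds for all $p$. For a compact set
$V\subset O$ and an even integer $n\ge2$, define
\[
A(V,\eps)=\Big\|\sup_{v\in V}|\nu*\psi_\eps(v)|\Big\|_n,\qquad
M(V,\eps)=|m|+\Big\|\eps^{-d}\sup_{v\in V}\nu(B(v,\eps))\Big\|_n .
\]
The constants in the next two propositions do not depend on $m$. The first one is the
main estimate of the paper.

\begin{proposition}\label{prop:key}
For every $\eta>0$, there is $\gamma>0$ such that for all sufficiently large even $n$, all
$V\Subset V'\subset O$ and all $0<\eps\le1$,
\begin{equation}\label{key}
A(V,\eps)\le C\eps^\gamma M(V',\eps)+C\eps^{-\eta}\big(\Theta(\eps)M(V',\eps)\big)^{1/2}.
\end{equation}
Under \eqref{smooth}, this holds for every $\gamma>0$.
\end{proposition}

\begin{proof}
We may assume that $\eps$ is small. Choose $\delta$ so small, and $n$ so large, that
$\delta(1+\frac{1+N}{2\alpha})\le\eta/2$ and $d/n\le\eta/2$. Take
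$V\Subset V_0\Subset V'$, and on each slab put $\iota(z)=\mathbf 1_{V_0}(u(t_0,x))$.
We write $O(\eps^\infty)$ for a quantity that is $O(\eps^q)$ for every $q$. By \eqref{err}
and Markov's inequality, the event
\[
E_z=\big\{|u(z)-Y(z)|\le\eps\tau^{\alpha/4},\ |u(z)-u(t_0,x)|\le\tau^{\alpha/2}\big\}
\]
satisfies $\P(E_z^c)=O(\eps^\infty)$, uniformly in $z$. On $E_z$, if $\iota(z)=1$ then
$u(z)\in V'$, and if $\iota(z)=0$ then $u(z)$ is at distance at least $c$ from $V$.
Partitioning $\R^d$ into cubes of diameter $\eps$, we also see that
\begin{equation}\label{rho}
\Big\|\sup_{v\in\R^d}\int\mathbf 1_{V'}(u(z))\rho_\eps(v-u(z))\,m(dz)\Big\|_n
\le CM(V',\eps).
\end{equation}

Step 1. Let $\Xi,f,\Sigma,H$ be as in Lemma \ref{lem:S}, for the set $V_0$. Assume also
that all moments of $\Xi(z)$ are bounded and that $\P\{|\Xi(z)|>1\}=O(\eps^\infty)$. On
$E_z\cap\{|\Xi(z)|\le1\}$,
\[
\Xi(z)^2\rho_\eps(v-Y(z))\le C\,\mathbf 1_{V'}(u(z))\rho_\eps(v-u(z)).
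\]
Off this event, we use $\rho_\eps\le\eps^{-d}$ and the inequalities of Minkowski and
H\"older. By \eqref{rho}, the variable $\bar H=\sup H+\int H$ then satisfies
$\|\bar H\|_n\le CM(V',\eps)$. Note that $\int H^{n/2}\le\bar H^{n/2}$. Since $\Sigma$ has
frequencies at most $2/\eps$, Bernstein's inequality gives
$\sup|\Sigma|\le C\eps^{-d/n}\|\Sigma\|_{L^n(\R^d)}$. Apply Lemma \ref{lem:S} and sum over
the slabs. By the choice of $\delta$ and $n$,
\begin{equation}\label{main}
\sum_J\big\|\sup|\Sigma|\,\big\|_n
\le C\eps^{-\eta}\big(\Theta(\eps)M(V',\eps)\big)^{1/2}+O(\eps^\infty)|m| .
\end{equation}

Step 2. Recall that $\nu*\psi_\eps(v)=\int\psi_\eps(v-u(z))\,m(dz)$. For $v\in V$, the
rapid decay of $\psi$ shows that inserting the factor $\iota(z)$ changes this integral by
$O(\eps^\infty)|m|$ in the norm defining $A(V,\eps)$. On $E_z$, the mean value theorem gives
\[
\iota(z)\big|\psi_\eps(v-u(z))-\psi_\eps(v-Y(z))\big|
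\le C\tau^{\alpha/4}\mathbf 1_{V'}(u(z))\rho_\eps(v-u(z)).
\]
The events $E_z^c$ contribute $O(\eps^\infty)|m|$. Using \eqref{rho}, and \eqref{main} with
$\Xi=\iota$ and $f=\psi$, we obtain \eqref{key} with $\gamma=\alpha\delta/4$.

Step 3. Assume \eqref{smooth} and fix $\gamma>0$. By Proposition \ref{prop:poly}, there is
a field $R$ with components in some $\cP_k$ such that
$\|u-Y-R\|_p\le C\eps^{\gamma+d+1}$ for all $p$. By \eqref{err},
$\|R/\eps\|_p\le C\tau^{\alpha/2}$. Taylor's formula gives, uniformly in $v$,
\[
\psi_\eps(v-u)=\sum_{|\bi|<l}\frac{(-R/\eps)^\bi}{\bi!}(\partial^\bi\psi)_\eps(v-Y)
+O\big(\eps^{-d}|R/\eps|^l+\eps^{-d-1}|u-Y-R|\big).
\]
For $l$ large, the remainder has $L^n(\P)$ norm at most $C\eps^\gamma$. Insert $\iota$ as
in Step 2, and apply \eqref{main} to each term with $\Xi=\iota\,(-R/\eps)^\bi$ and
$f=\partial^\bi\psi$. This proves \eqref{key}.
\end{proof}

\begin{proposition}\label{prop:M}
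For every $\eta>0$, even $n\ge2$ and compact $V\subset O$, there is $C$ such that
\[
M(V,\eps_k)\le C\Big(\eps_j^{-d}|m|+\sum_{i=j+1}^k\eps_i^{-\eta}\Theta(\eps_i)\Big),
\qquad0\le j\le k .
\]
\end{proposition}

\begin{proof}
We may take $n$ large. Fix $j$, and denote the expression in parentheses by $\Lambda_k$.
Choose a Schwartz function $\vartheta\ge0$ such that $\vartheta\ge1$ on $B(0,1)$ and
$\widehat\vartheta$ is supported in $B(0,1)$. For $v\in V\Subset V'\subset O$,
\[
\eps^{-d}\nu(B(v,\eps))\le\nu*\vartheta_\eps(v)=\vartheta_\eps*(\nu*\phi_\eps)(v)
\le C\sup_{V'}|\nu*\phi_\eps|+C|m| .
\]
The last step uses $\|\nu*\phi_\eps\|_{L^1}\le C|m|$ and the decay of $\vartheta$. By
\eqref{LP}, it follows that
$M(V,\eps_k)\le C\eps_j^{-d}|m|+C\sum_{i=j+1}^kA(V',\eps_i)$.

Apply \eqref{key} with $\eta/3$ in place of $\eta$, and with $\gamma\le\eta/3$. Since
$\eps^{-\eta/3}\sqrt{\Theta M}\le\eps^\gamma M+\eps^{-\eta}\Theta$, we get
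\begin{equation}\label{iter}
M(V,\eps_k)\le C\Lambda_k+C\sum_{i=j+1}^k\eps_i^{l\gamma}M(V_l,\eps_i)
\end{equation}
with $l=1$ and some compact $V_1\subset O$. Substitute the case $l=1$, for the set $V_l$,
into the right side of \eqref{iter}. As $\Lambda_k$ is nondecreasing and
$\sum_{i\ge i'}\eps_i^{l\gamma}\le C\eps_{i'}^{l\gamma}$, this gives \eqref{iter} for
$l+1$. Thus \eqref{iter} holds for every $l$. Once $l\gamma>d$, the trivial bound
$M(V_l,\eps)\le2\eps^{-d}|m|$ shows that the last sum is at most $C|m|\le C\Lambda_k$.
\end{proof}

Below, $C^\gamma$ denotes the usual H\"older space, with $\lfloor\gamma\rfloor$
continuous derivatives.

\begin{theorem}\label{thm:D}
Let $N\le3$, and suppose that $m^*(r)\le C_0r^s$ for all $r>0$, where $s>\alpha d$. Then
there is $\gamma>0$ such that a.s.\ $\nu$ has a density in $C^\gamma_{\mathrm{loc}}(O)$.
On each closed ball in $O$, its $C^\gamma$ norm has finite moments of all orders, with
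bounds that depend on $m$ only through $C_0$ and $s$. Under \eqref{smooth}, one can take
any $\gamma<\frac12(\frac s\alpha-d)$.
\end{theorem}

\begin{proof}
We have $\Theta(\eps)\le C_0\eps^{s/\alpha-d}$. Proposition \ref{prop:M}, with $j=0$ and
$\eta$ small, shows that $M(V,\eps_k)$ is bounded for each compact $V\subset O$. By
\eqref{key}, $A(V,\eps_k)\le C\eps_k^{\gamma_0}$ for some $\gamma_0>0$ independent of $n$
and $V$. Under \eqref{smooth}, any $\gamma_0<\frac12(\frac s\alpha-d)$ is allowed. Since
$\nu*\psi_\eps=\phi_{\eps/2}*(\nu*\psi_\eps)$, for $V\Subset V'\subset O$ we have
\[
\Big\|\sup_V|\partial^\bi(\nu*\psi_{\eps_k})|\Big\|_n
\le C\eps_k^{-|\bi|}A(V',\eps_k)+O(\eps_k^\infty)\le C\eps_k^{\gamma_0-|\bi|}.
\]
By interpolation, for a closed ball $V$ and $\gamma<\gamma_0$, the $C^\gamma(V)$ norm of
$\nu*\psi_{\eps_k}$ is at most $C\eps_k^{\gamma_0-\gamma}$ in $L^n(\P)$. The theorem follows
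by summing in \eqref{LP}.
\end{proof}

\begin{theorem}\label{thm:JC}
Let $N\le3$ and $\alpha d<1+N$.
\begin{enumerate}
\item[(i)] The solution $u$ has a local time that is jointly continuous on $O$.
\item[(ii)] For every compact $V\subset O$ and $\eta>0$, there is an a.s.\ finite random
variable $C$ such that $\sup_{v\in V}L(v,I)\le Cr^{1+N-\alpha d-\eta}$ for all cubes
$I\subset T$, where $r$ is the side of $I$.
\item[(iii)] Under \eqref{smooth}, the derivatives $\partial_v^\bi L$ exist and are jointly
continuous on $O$ whenever $\alpha(d+2|\bi|)<1+N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $m$ be Lebesgue measure on a Borel set $S\subset T$ with $\lambda(S)>0$. Theorem
\ref{thm:D} applies with $s=1+N$ and gives a continuous density $L(\cdot,S)$. In
Proposition \ref{prop:M}, choose $\eps_j$ comparable to $\lambda(S)^{\alpha/(1+N)}$ and let
$k\to\infty$. By Fatou's lemma, for all $n$ and all small $\eta>0$,
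\begin{equation}\label{set}
\Big\|\sup_{v\in V}L(v,S)\Big\|_n\le C\lambda(S)^{1-\frac{\alpha d}{1+N}-\eta}.
\end{equation}
Since $\lambda(Q_z\triangle Q_{z'})\le C|z-z'|$, Kolmogorov's theorem gives a continuous
version of the $C(V)$-valued process $z\mapsto L(\cdot,Q_z)$. Almost surely, this version
is an occupation density for a countable dense set of $z$, hence for all $z$ by
continuity. Exhausting $O$ proves (i).

For (iii), interpolate between \eqref{set} and the uniform $C^\gamma$ bounds of Theorem
\ref{thm:D}. The same argument then applies in $C^l(V)$, for closed balls $V\subset O$ and
integers $l<\frac12(\frac{1+N}{\alpha}-d)$.

For (ii), apply \eqref{set} to the intersections of $T$ with the $O(2^{k(1+N)})$ dyadic
cubes of side $2^{-k}$ that meet it. With $n$ large, Markov's inequality and the
Borel--Cantelli lemma give the stated bound for these sets. Every cube is covered by a
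bounded number of dyadic cubes of comparable size, so (ii) follows.
\end{proof}

We end with consequences for the sample functions. Here $\dim$ is Hausdorff dimension.
The covering arguments follow Kaufman \cite{K69} and Monrad and Pitt \cite{MP87}.

\begin{theorem}\label{thm:dim}
Let $N\le3$, and suppose that $\sigma(v)$ is invertible for every $v$.
\begin{enumerate}
\item[(i)] For each Borel set $E\subset T$ with $\dim E>\alpha d$, a.s.\ $u(E)$ has
interior points.
\item[(ii)] If $\alpha d<1+N$, then a.s., for all nonempty Borel subsets $F$ of the
nonempty open set $\{v:L(v,T)>0\}$,
\[
\dim(u^{-1}(F)\cap T)=1+N-\alpha d+\alpha\dim F .
\]
\item[(iii)] If $\alpha d\ge1+N$, then a.s., $\dim u(E)=\alpha^{-1}\dim E$ for all
$E\subset T$.
\item[(iv)] Almost surely, the pointwise H\"older exponent of $u$ equals $\alpha$ at every
point of $(0,\infty)\times\R^N$. In particular, $u$ is nowhere differentiable there.
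\end{enumerate}
\end{theorem}

\begin{proof}
For (i), Frostman's lemma provides a nonzero measure $m$ on a compact subset of $E$ to
which Theorem \ref{thm:D} applies. The continuous density of $\nu$ is positive on a
nonempty open set, and this set is contained in $u(E)$.

Next, let $m$ be Lebesgue measure on an interval slightly larger than $T$, and put
$d_0=\min\{d,(1+N)/\alpha\}$. Proposition \ref{prop:M} with $j=0$, the Borel--Cantelli
lemma and the local boundedness of $u$ show that a.s., for every $\eta>0$,
\begin{equation}\label{ball}
\sup_{v\in\R^d}\nu(B(v,\eps))\le C\eps^{d_0-\eta},\qquad0<\eps\le1,
\end{equation}
with a random constant $C$. Let $\alpha'<\alpha$, and consider the grid of side
$r=\eps^{1/\alpha'}$ for small $\eps$. A grid cube that meets $u^{-1}(B(v,\eps))\cap T$ is
mapped into $B(v,C\eps)$. By \eqref{ball}, there are at most
$Cr^{\alpha'(d_0-\eta)-1-N}$ such cubes. Applying this to covers of a set $F$, and letting
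$\alpha'\uparrow\alpha$ and $\eta\downarrow0$, we get
\begin{equation}\label{inv}
\dim(u^{-1}(F)\cap T)\le1+N-\alpha d_0+\alpha\dim F\qquad\text{for all }F\subset\R^d .
\end{equation}
Taking $F=u(E)$ gives the lower bound in (iii). The upper bound in (iii) follows from
H\"older continuity.

The upper bound in (ii) is \eqref{inv}. For the lower bound, take a compactly supported
probability measure $\mu$ on $F$ with $\mu(B(v,\eps))\le C\eps^a$, where $a=0$ or
$0<a<\dim F$. The measure $\int L(v,\cdot)\,\mu(dv)$ is nonzero and is carried by
$u^{-1}(F)\cap T$. For a closed cube $I$ of side $r$, we have $L(v,I)=0$ unless
$v\in u(I)$. By Theorem \ref{thm:JC}(ii), the mass of $I$ is therefore at most
$Cr^{1+N-\alpha d-\eta+\alpha'a}$. The mass distribution principle gives (ii).

Finally, suppose that $|u(z')-u(z)|\le C|z'-z|^a$ for $z'$ near an interior point $z$ of
$T$. If $\alpha d\ge1+N$, then \eqref{ball} gives $r^{1+N}\le Cr^{a(d_0-\eta)}$ for small
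$r$. If $\alpha d<1+N$, let $I$ be the cube of side $r$ centered at $z$. Then
\[
r^{1+N}=\int_{u(I)}L(v,I)\,dv\le Cr^{ad+1+N-\alpha d-\eta}.
\]
In both cases $a\le\alpha$, since $\eta$ is arbitrary. Exhausting $(0,\infty)\times\R^N$
by intervals proves (iv).
\end{proof}

\begin{thebibliography}{99}

\bibitem{A81} R. J. Adler, \emph{The Geometry of Random Fields}, Wiley, 1981.

\bibitem{B73} S. M. Berman, Local nondeterminism and local times of Gaussian processes,
\emph{Indiana Univ. Math. J.} 23 (1973).

\bibitem{BN21} B. Boufoussi and Y. Nachit, Local times for systems of non-linear
stochastic heat equations, arXiv:2103.10724.

\bibitem{B21} B. Bringmann, Almost sure local well-posedness for a derivative nonlinear
wave equation, \emph{Int. Math. Res. Not.} (2021).

\bibitem{CD08} D. Conus and R. C. Dalang, The non-linear stochastic wave equation in high
dimensions, \emph{Electron. J. Probab.} 13 (2008).

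\bibitem{D99} R. C. Dalang, Extending the martingale measure stochastic integral with
applications to spatially homogeneous s.p.d.e.'s, \emph{Electron. J. Probab.} 4 (1999).

\bibitem{DMX21} R. C. Dalang, C. Mueller and Y. Xiao, Polarity of almost all points for
systems of nonlinear stochastic heat equations in the critical dimension,
\emph{Ann. Probab.} 49 (2021).

\bibitem{DN04} R. C. Dalang and E. Nualart, Potential theory for hyperbolic SPDEs,
\emph{Ann. Probab.} 32 (2004).

\bibitem{DS09} R. C. Dalang and M. Sanz-Sol\'e, H\"older--Sobolev regularity of the
solution to the stochastic wave equation in dimension three,
\emph{Mem. Amer. Math. Soc.} 199 (2009).

\bibitem{DS15} R. C. Dalang and M. Sanz-Sol\'e, Hitting probabilities for nonlinear
systems of stochastic waves, \emph{Mem. Amer. Math. Soc.} 237 (2015); arXiv:1205.3041.

\bibitem{DR14} A. Debussche and M. Romito, Existence of densities for the 3D
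Navier--Stokes equations driven by Gaussian noise,
\emph{Probab. Theory Related Fields} 158 (2014).

\bibitem{FP10} N. Fournier and J. Printems, Absolute continuity for some one-dimensional
processes, \emph{Bernoulli} 16 (2010).

\bibitem{F24} M. Friesen, Regular occupation measures of Volterra processes,
arXiv:2404.05381.

\bibitem{GH80} D. Geman and J. Horowitz, Occupation densities, \emph{Ann. Probab.} 8 (1980).

\bibitem{HOO24} J. Huang, T. Oh and M. Okamoto, On the local linearization of the
one-dimensional stochastic wave equation with a multiplicative space-time white noise
forcing, \emph{Proc. Amer. Math. Soc. Ser. B} 11 (2024).

\bibitem{K69} R. Kaufman, Une propri\'et\'e m\'etrique du mouvement brownien,
\emph{C. R. Acad. Sci. Paris} 268 (1969).

\bibitem{L21} C. Y. Lee, Local nondeterminism and local times of the stochastic wave
equation driven by fractional-colored noise, arXiv:2105.05084.

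\bibitem{LX19} C. Y. Lee and Y. Xiao, Local nondeterminism and the exact modulus of
continuity for stochastic wave equation, \emph{Electron. Commun. Probab.} 24 (2019).

\bibitem{MP87} D. Monrad and L. D. Pitt, Local nondeterminism and Hausdorff dimension, in
\emph{Seminar on Stochastic Processes, 1986}, Birkh\"auser, 1987.

\bibitem{P78} L. D. Pitt, Local times for Gaussian vector fields,
\emph{Indiana Univ. Math. J.} 27 (1978).

\bibitem{SS15} M. Sanz-Sol\'e and A. S\"u\ss, Absolute continuity for SPDEs with irregular
fundamental solution, \emph{Electron. Commun. Probab.} 20 (2015).

\bibitem{SS18} P. Shmerkin and V. Suomala, Spatially independent martingales,
intersections, and applications, \emph{Mem. Amer. Math. Soc.} 251 (2018).

\bibitem{T98} M. Talagrand, Multiple points of trajectories of multiparameter fractional
Brownian motion, \emph{Probab. Theory Related Fields} 112 (1998).

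\end{thebibliography}

\end{document}
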